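\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\bn}{\mathbf n}
\newcommand{\hm}{\mathsf h}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}[1]{{\bf #1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The Most Incompatible Measurements]{Joint Measurability, Harmonic Means\\
and the Most Incompatible Quantum Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of $k$ quantum measurements $(A_{b|x})_b$, the $x$-th having $n_x$ outcomes, is
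compatible with visibilities $\eta_1,\dots,\eta_k$ if there is a single measurement whose
marginals dominate the matrices $\eta_xA_{b|x}$. We determine the visibilities at which every
family, in every dimension, is compatible. Up to a factor that tends to one as
$\min_x n_x\to\infty$, uniformly in $k$, they form the ball
$\sum_x(\sqrt{\eta_x}-n_x^{-1/2})_+^2\le1$.

In particular, the least generalized incompatibility robustness of $k$ measurements with $n$
outcomes is asymptotic to $(k^{-1/2}+n^{-1/2})^2$ as $k+n\to\infty$, and random projective
measurements are asymptotically the most incompatible. For $k=n$ the value is $(4+o(1))/n$, where
the best earlier lower bound was $(3+o(1))/n$. This proves, up to a factor $1+o(1)$, the Laguerre
bound predicted by Designolle and Farkas. It also gives the sharp asymptotic constants for
steering and for state discrimination with post-measurement information.

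The main step is a dimension free trace inequality for sums of positive semidefinite matrices.
It is proved by leaving one summand out of a matrix harmonic mean.
\end{abstract}

\maketitle

\section{Introduction}

Quantum measurements need not admit a joint measurement. This incompatibility underlies Bell
nonlocality and steering, and it is surveyed in \cite{HMZ16,GHK23}. It is also a question about
dilations, since by Naimark's theorem a family of measurements has a joint measurement exactly
when it is a compression of a commuting family of projective measurements. Enough noise makes any
family jointly measurable. The problem of the most incompatible measurements
\cite{BHSS13,BQG17,DFK19} asks how much noise suffices for all families of a given format. For
two outcomes the answer comes from the theory of matrix convex sets \cite{PSS18,BN18}, and for
two measurements it comes from mutually unbiased bases \cite{DFK19,TFR21}. In general the
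difficulty is to produce a good joint measurement for an arbitrary family \cite{Des26,DF26}.

This article solves the problem to leading order in the generalized noise model, in which the
noise may be any measurement. We find the whole region of admissible visibilities for
measurements with many outcomes (Section \ref{sec:region}) and deduce the asymptotics of the
worst case robustness (Section \ref{sec:chi}). Both rest on an inequality for sums of positive
semidefinite matrices, stated in Section \ref{sec:sums}. Two operational consequences appear in
Section \ref{sec:appl}.

\subsection{The universal compatibility region}\label{sec:region}

Matrices are complex, $[n]=\{1,\dots,n\}$ and $t_+=\max\{t,0\}$. We write $S\preceq T$ if $T-S$
is positive semidefinite and $S\prec T$ if it is positive definite. A \df{measurement}, or POVM,
on $\C^d$ is a finite tuple of positive semidefinite $d\times d$ matrices with sum $I$.

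Fix a tuple $\bn=(n_1,\dots,n_k)$ of positive integers and let $\Omega=[n_1]\times\dots\times[n_k]$.
A \df{family of format $\bn$} consists of measurements $(A_{b|x})_{b\in[n_x]}$, $x\in[k]$, on a
common space $\C^d$. Given $\eta\in[0,1]^k$, the family is \df{$\eta$-compatible} if there is a
measurement $(G_a)_{a\in\Omega}$ such that
\begin{equation}\label{eq:compatible}
 \sum_{a\in\Omega:\ a_x=b}G_a\ \succeq\ \eta_xA_{b|x}\qquad(x\in[k],\ b\in[n_x]).
\end{equation}
Equivalently, the measurements $\eta_xA_{b|x}+(1-\eta_x)N_{b|x}$ have a joint measurement for
some family $N$. The \df{universal compatibility region} $\Gamma(\bn)$ is the set of $\eta$ such
that every family of format $\bn$, in every dimension $d$, is $\eta$-compatible. We compare it
with
\[
 \cB(\bn)=\Big\{\eta\in[0,1]^k:\ \sum_{x=1}^k\big(\sqrt{\eta_x}-n_x^{-1/2}\big)_+^2\le1\Big\}.
\]

\begin{thm}\label{thm:region}
For every $k$ and $\bn$, with $n=\min_xn_x$,
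\[
 \big(1-6n^{-1/7}\big)_+\,\cB(\bn)\ \subseteq\ \Gamma(\bn)\ \subseteq\ \cB(\bn).
\]
\end{thm}

\begin{proof}
The first inclusion is proved in Section \ref{sec:inner} and the second in Section \ref{sec:outer}.
\end{proof}

The first inclusion is the substance of the theorem. The second comes from random projective
measurements and a standard estimate in free probability. Such measurements were used to violate
steering inequalities in \cite{YHH17}. Bluhm, Lancien and Nechita \cite{BLN25} showed that, under
white noise, several models of random measurements come within constant or logarithmic factors of
maximal incompatibility.

\subsection{The most incompatible measurements}\label{sec:chi}

The \df{generalized incompatibility robustness} of a family is the largest $t$ for which it is
$(t,\dots,t)$-compatible \cite{DFK19}. Let $\chi_k(n)$ be its infimum over all families of $k$
measurements with $n$ outcomes, in all dimensions. It is known that
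$\chi_2(n)=\frac12(1+n^{-1/2})$ and $\chi_k(2)=\frac12(1+k^{-1/2})$; see \cite{TFR21,BN18,Des26}.
To our knowledge the best bound for general $k$ and $n$ is that of Designolle \cite{Des26},
\begin{equation}\label{eq:des}
 \chi_k(n)\ \ge\ \frac{k+n-2+\sqrt{(k-1)(n-1)+1}}{kn}.
\end{equation}
The same article introduces a sum of squares hierarchy of lower bounds on $\chi_k(n)$.
Designolle and Farkas \cite{DF26} conjecture that this hierarchy converges to $\lambda_{k,n}/k$,
where $\lambda_{k,n}$ is the largest zero of the Laguerre type polynomial
$(1-\frac1n\frac{d}{dt})^kt^n$. Their conjecture would imply
\begin{equation}\label{eq:DF}
 \chi_k(n)\ \ge\ \lambda_{k,n}/k .
\end{equation}
Put
\[
 \omega_{k,n}=\Big(\frac1{\sqrt k}+\frac1{\sqrt n}\Big)^2=\frac1k+\frac1n+\frac2{\sqrt{kn}} .
\]

\begin{thm}\label{thm:chi}
Let $m=\min\{k,n\}$ and $M=\max\{k,n\}$.
\begin{enumerate}[\rm(a)]
\item $(1-8m^{-1/5})\,\omega_{k,n}\le\chi_k(n)\le\omega_{k,n}$.
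\item $\chi_k(n)\ge(1-8M^{-1/7})\,\omega_{k,n}$. Hence $\chi_k(n)/\omega_{k,n}\to1$ as
$k+n\to\infty$.
\item $\chi_k(n)\ge(1-8M^{-1/7})\,\lambda_{k,n}/k$.
\end{enumerate}
\end{thm}

\begin{proof}
See Section \ref{sec:conseq}.
\end{proof}

For large $k$ and $n$ the right side of \eqref{eq:des} is about
$\frac1k+\frac1n+\frac1{\sqrt{kn}}$. Part (a) shows that the true coefficient of $1/\sqrt{kn}$ is
$2+o(1)$ whenever $m\to\infty$ and $M=o(m^{7/5})$. For example, $\chi_n(n)=(4+o(1))/n$.

\begin{rem}
The results are asymptotic. We do not prove \eqref{eq:DF} itself, nor the convergence of the
hierarchy. The error terms have not been optimized, and Theorem \ref{thm:chi} improves on
\eqref{eq:des} only for large $k$ and $n$. When $M/m\to\infty$, the leading order in part (b)
already follows from the trivial bound $\chi_k(n)\ge1/m$.
\end{rem}

\subsection{Sums of positive semidefinite matrices}\label{sec:sums}

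A \df{witness} of format $\bn$ is a pair $(B,\rho)$, where $B_{b|x}$ and $\rho$ are positive
semidefinite $d\times d$ matrices and
\begin{equation}\label{eq:witness}
 \sum_{x=1}^kB_{a_x|x}\ \preceq\ \rho\qquad\text{for every }a\in\Omega .
\end{equation}
By duality, the lower bounds above reduce to the following inequality.

\begin{thm}\label{thm:main}
Let $0<\eps<\frac16$ and $\eta\in\cB(\bn)$. Suppose that each $x\in[k]$ satisfies
$\eta_x\le\eps^5$ or $n_x\eta_x\ge\eps^{-2}$. If $(B,\rho)$ is a witness and $A$ is a family, both
of format $\bn$ on $\C^d$, then
\[
 (1-6\eps)\sum_{x=1}^k\eta_x\sum_{b=1}^{n_x}\tr(A_{b|x}B_{b|x})\ \le\ \tr\rho .
\]
\end{thm}

\begin{proof}
See Section \ref{sec:inner}.
\end{proof}

Here is the idea. Choose $a\in\Omega$ at random, let $Y$ be the gap in \eqref{eq:witness}, made
slightly larger, and let $H=(\E Y^{-1})^{-1}$ be its harmonic mean. The random matrix
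$H^{1/2}Y^{-1}H^{1/2}$ has mean $I$, so it defines a measurement indexed by $\Omega$. We test
\eqref{eq:witness} against this measurement and estimate the $x$-th term by leaving the $x$-th
summand out of $Y$. Leaving one summand out of a resolvent is the familiar route to the
Marchenko--Pastur law; see, for instance, \cite{BZ08}.

Two points need new arguments. First, $\rho$ is not a multiple of $I$, so the usual computation
with a normalized trace is unavailable. It is replaced by an inequality in the inner product
$\tr(SH^{1/2}TH^{1/2})$. Second, omitting a summand changes $H$ by a matrix that has small trace
but need not be small relative to $H$ in the semidefinite order. We cut out the directions in
which the change is large, using a projection that commutes with a rounded version of $H$. The
construction is in the spirit of Cuculescu's projections \cite{Cuc71}.

\subsection{State discrimination and steering}\label{sec:appl}

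Let $B_{b|x}=p(b,x)\sigma_{b|x}$, where $p$ is a probability distribution on $[n]\times[k]$ and
the $\sigma_{b|x}$ are density matrices. A receiver gets $\sigma_{b|x}$ and must guess $b$. If $x$
is announced before, respectively after, the measurement, the optimal success probabilities are
\[
 p_{\rm pre}(B)=\max_A\sum_{x,b}\tr(A_{b|x}B_{b|x}),\qquad
 p_{\rm post}(B)=\max_G\sum_{a\in\Omega}\tr\Big(G_a\sum_xB_{a_x|x}\Big).
\]
The link between these quantities and incompatibility is due to \cite{CHT19,SSC19,UKS19}.

For steering, let $V_k(n)$ be the supremum of
\[
 \Big\|\sum_{x,b}A_{b|x}\otimes F_{b|x}\Big\|\ \Big/\ \max_{a\in\Omega}\Big\|\sum_xF_{a_x|x}\Big\|
\]
over families $A$ of $k$ measurements with $n$ outcomes and positive semidefinite matrices
$F_{b|x}$, not all zero, of any size. This is the largest violation of a steering inequality with
positive coefficients, so $V_k(n)-1$ is the largest steering robustness in the sense of
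\cite{PW15}.

\begin{cor}\label{cor:appl}
As $k+n\to\infty$,
\[
 \inf_B\frac{p_{\rm post}(B)}{p_{\rm pre}(B)}=(1+o(1))\,\omega_{k,n}
 \qquad\text{and}\qquad
 V_k(n)=(1+o(1))\,\frac{kn}{(\sqrt k+\sqrt n)^2}.
\]
In particular, $V_n(n)=(1+o(1))\,n/4$.
\end{cor}

\begin{proof}
See Section \ref{sec:conseq}.
\end{proof}

\subsection{Reader's guide}

Section \ref{sec:dual} records the duality between compatibility and witnesses. Section
\ref{sec:harm} uses harmonic means to bound $\tr\rho$ from below by a sum with one term for each
measurement, and Section \ref{sec:one} estimates a single term. These are combined in Section
\ref{sec:inner}. Section \ref{sec:outer}, on random measurements, depends only on Section
\ref{sec:dual}. Theorem \ref{thm:chi} and Corollary \ref{cor:appl} are deduced in Section
\ref{sec:conseq}. Apart from semidefinite programming duality, the proof of the first inclusion
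in Theorem \ref{thm:region} uses only linear algebra.

\section{Compatibility and Witnesses}\label{sec:dual}

The duality in this section is well known \cite{CHT19,SSC19,UKS19,DFK19}. We include the short
proof, since we allow unequal visibilities. For positive semidefinite $B_{b|x}$, semidefinite
programming duality gives
\begin{equation}\label{eq:sdp}
 \max_G\sum_{a\in\Omega}\tr\Big(G_a\sum_xB_{a_x|x}\Big)
 =\min\{\tr\rho:\ (B,\rho)\text{ is a witness}\},
\end{equation}
where $G$ ranges over measurements indexed by $\Omega$. Both programs are strictly feasible.

\begin{lem}\label{lem:dual}
A family $A$ is $\eta$-compatible if and only if
$\sum_{x,b}\eta_x\tr(A_{b|x}B_{b|x})\le\tr\rho$ for every witness $(B,\rho)$.
\end{lem}

\begin{proof}
If \eqref{eq:compatible} holds, pair it with $B_{b|x}$, sum over $x$ and $b$, and use
\eqref{eq:sdp}.

Conversely, let $\mathcal K$ be the set of tuples of Hermitian matrices $(C_{b|x})$ such that
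$C_{b|x}\preceq\sum_{a_x=b}G_a$ for some measurement $G$ and all $x,b$. This set is closed and
convex. If $A$ is not $\eta$-compatible, then $(\eta_xA_{b|x})\notin\mathcal K$, so there are
Hermitian matrices $B_{b|x}$ with
\[
 \sum_{x,b}\eta_x\tr(A_{b|x}B_{b|x})>\sup_{C\in\mathcal K}\sum_{x,b}\tr(C_{b|x}B_{b|x}).
\]
The set $\mathcal K$ is stable under subtracting positive semidefinite matrices, and the supremum
is finite. Hence each $B_{b|x}\succeq0$, and the supremum equals the left side of \eqref{eq:sdp}.
A minimizer $\rho$ in \eqref{eq:sdp} gives a witness that violates the inequality.
\end{proof}

\section{Harmonic Means and Leaving One Summand Out}\label{sec:harm}

The goal of this section is the following lower bound for the trace of a witness. Call a positive
definite matrix \df{$\eps$-rounded} if each of its eigenvalues is an integer power of $1+\eps$.

\begin{prop}\label{prop:cavity}
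Let $(B,\rho)$ be a witness with $\rho\succ0$, let $0<\eps<1$ and let $X\subseteq[k]$. There are
an $\eps$-rounded matrix $W$ and matrices $\Delta_x\succeq0$, $x\in X$, with the following
properties.
\begin{enumerate}[\rm(i)]
\item $B_{b|x}\prec W+\Delta_x$ if $x\in X$, and $B_{b|x}\preceq W$ if $x\notin X$.
\item $\sum_{x\in X}\tr\Delta_x\le\eps^{-1}(1+\eps)\tr\rho$.
\item With $Z=W^{1/2}$,
\[
 \tr W+\sum_{x\in X}\frac1{n_x}\sum_{b=1}^{n_x}
 \tr\big(B_{b|x}Z(W+\Delta_x-B_{b|x})^{-1}Z\big)\ \le\ (1+\eps)^2\tr\rho .
\]
\end{enumerate}
\end{prop}

The proof uses two lemmas. Random matrices in this section are defined on a finite probability
space. The \df{harmonic mean} of a random positive definite matrix $T$ is
$\hm(T)=(\E T^{-1})^{-1}$. The first lemma collects standard properties of this mean, which go
back to the work of Anderson and Duffin on parallel sums \cite{AD69}.

\begin{lem}\label{lem:harm}
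Let $T$ be a random positive definite matrix and let $F_T=T^{-1}\hm(T)$.
\begin{enumerate}[\rm(a)]
\item If $F$ is a random matrix with $\E F=I$, then $\hm(T)\preceq\E F^*TF$. Moreover
$\E F_T=I$, and equality holds for $F=F_T$.
\item If $C\succeq0$ is deterministic, then $\hm(T+C)\succeq\hm(T)+C$.
\end{enumerate}
\end{lem}

\begin{proof}
The definitions give $\E F_T=I$ and $\E F_T^*TF_T=\hm(T)$. Since $TF_T=\hm(T)$ is deterministic
and $\E(F-F_T)=0$,
\[
 \E F^*TF=\hm(T)+\E(F-F_T)^*T(F-F_T).
\]
This proves (a). For (b), let $F=F_{T+C}$. Then $\hm(T+C)=\E F^*TF+\E F^*CF$. The first term is at
least $\hm(T)$ by (a), and the second equals $C+\E(F-I)^*C(F-I)\succeq C$.
\end{proof}

\begin{lem}\label{lem:amgm}
If $Y\succ0$ and $Z$ is Hermitian, then $\tr(YZY^{-1}Z)\ge\tr Z^2$.
\end{lem}

\begin{proof}
Work in a basis in which $Y$ is diagonal, with entries $y_i$. The left side equals
$\sum_{i,j}\frac12(y_i/y_j+y_j/y_i)|Z_{ij}|^2$, which is at least $\sum_{i,j}|Z_{ij}|^2$.
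\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cavity}]
Let $a$ be uniformly distributed on $\Omega$, so that its coordinates are independent. Put
\[
 S=\sum_{x\in X}B_{a_x|x},\qquad Y=(1+\eps)\rho-S,\qquad H=\hm(Y),\qquad F=F_Y .
\]
The matrices $B_{b|x}$ are positive semidefinite, so \eqref{eq:witness} holds for partial sums as
well. Thus $0\preceq S\preceq\rho$ and $\eps\rho\preceq Y\preceq(1+\eps)\rho$. In particular
$H\preceq(1+\eps)\rho$. Obtain $W$ from $H$ by rounding each eigenvalue up to the nearest integer
power of $1+\eps$. Then $W$ commutes with $H$ and $H\preceq W\preceq(1+\eps)H$. For $x\in X$ let
\[
 \Delta_x=\E F^*B_{a_x|x}F .
\]

Since $S\preceq\rho\preceq\eps^{-1}Y$,
\[
 \sum_{x\in X}\Delta_x=\E F^*SF\preceq\eps^{-1}\E F^*YF=\eps^{-1}H
 \preceq\eps^{-1}(1+\eps)\rho .
\]
This gives (ii).

If $x\notin X$, then $Y-B_{b|x}\succeq\eps\rho\succ0$ by \eqref{eq:witness}. Lemma
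\ref{lem:harm}(b), applied to $T=Y-B_{b|x}$, gives $B_{b|x}\preceq H\preceq W$.

Now let $x\in X$. The matrix $Y_x=Y+B_{a_x|x}$ does not depend on $a_x$. For each fixed $b$, the
conditional law of $Y$ given $a_x=b$ is the law of $Y_x-B_{b|x}$, which is therefore positive
definite. Parts (b) and (a) of Lemma \ref{lem:harm} give
\[
 \hm(Y_x-B_{b|x})+B_{b|x}\preceq\hm(Y_x)\preceq\E F^*Y_xF=H+\Delta_x\preceq W+\Delta_x .
\]
This completes the proof of (i). After inversion it also shows that
\begin{equation}\label{eq:cond}
 \E\,[\,Y^{-1}\mid a_x=b\,]=\hm(Y_x-B_{b|x})^{-1}\succeq(W+\Delta_x-B_{b|x})^{-1}.
\end{equation}

Finally, $\E ZY^{-1}Z=WH^{-1}\preceq(1+\eps)I$. Multiply the identity $(1+\eps)\rho=Y+S$ by
$ZY^{-1}Z$ and take expected traces to get
\[
 (1+\eps)^2\tr\rho\ \ge\ \E\tr(YZY^{-1}Z)+\sum_{x\in X}\E\tr(B_{a_x|x}ZY^{-1}Z).
\]
The first term is at least $\tr W$ by Lemma \ref{lem:amgm}. Conditioning the $x$-th term on $a_x$
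and using \eqref{eq:cond} proves (iii).
\end{proof}

\section{The Contribution of One Measurement}\label{sec:one}

In this section we bound the inner sums in Proposition \ref{prop:cavity}(iii) from below. The
model is the scalar inequality
\[
 \frac{wv}{w-v}\ \ge\ c^2v-(c-1)_+^2\,w\qquad(0\le v<w,\ c\ge0).
\]

\begin{prop}\label{prop:one}
Let $0<\eps<1$, let $W$ be $\eps$-rounded, and let $Z=W^{1/2}$ and $\Delta\succeq0$. Suppose that
$(A_b)_b$ is a measurement and that $0\preceq B_b\prec W+\Delta$ for each $b$. Then, for all
$c\ge0$,
\begin{multline*}
 \sum_b\tr\big(B_bZ(W+\Delta-B_b)^{-1}Z\big)\\
 \ge\ c^2\Big((1-\eps)^2\sum_b\tr(A_bB_b)-2\eps^{-3}\tr\Delta\Big)-(c-1)_+^2\tr W .
\end{multline*}
\end{prop}

Section \ref{sec:exact} treats the case $\Delta=0$, in which nothing is lost. Section
\ref{sec:local} constructs the projection that reduces the general case to it.

\subsection{An exact inequality}\label{sec:exact}

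\begin{lem}\label{lem:exact}
Let $0\preceq B\prec W$, $Z=W^{1/2}$, $0\preceq A\preceq I$ and $c\ge0$. Then
\[
 \tr\big(BZ(W-B)^{-1}Z\big)\ \ge\ c^2\tr(AB)-(c-1)_+^2\tr(AW).
\]
\end{lem}

\begin{proof}
The case $c<1$ follows from the case $c=1$, so assume $c\ge1$. On Hermitian matrices, the formula
\[
 \langle S,T\rangle=\tr(SZTZ)
\]
defines a real inner product, and $\langle S,T\rangle\ge0$ whenever $S,T\succeq0$. Let
$K=Z^{-1}BZ^{-1}$, so that $0\preceq K\prec I$. The left side of the claimed inequality is
$\langle K,(I-K)^{-1}\rangle$. Also $\langle K,A\rangle=\tr(AB)$ and $\langle I,A\rangle=\tr(AW)$.

Let $K=\sum_is_iE_i$ be the spectral decomposition, and let $\varphi(s)=s/\sqrt{1-s}$. The weights
$\mu_{ij}=\langle E_i,E_j\rangle$ are nonnegative and symmetric in $i$ and $j$. By symmetry and
the arithmetic--geometric mean inequality,
\begin{align*}
 \langle K,(I-K)^{-1}\rangle
 &=\sum_{i,j}\mu_{ij}\Big(s_i+\frac{s_is_j}2\Big(\frac1{1-s_i}+\frac1{1-s_j}\Big)\Big)\\
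 &\ge\langle K,I\rangle+\langle\varphi(K),\varphi(K)\rangle .
\end{align*}
Since $0\preceq A\preceq I$, we have $\langle K,I\rangle\ge\langle K,A\rangle$ and
$\langle A,A\rangle\le\langle I,A\rangle$. For real $\ell$, expanding
$\langle\varphi(K)-\ell A,\varphi(K)-\ell A\rangle\ge0$ therefore gives
\begin{equation}\label{eq:linear}
 \langle K,(I-K)^{-1}\rangle\ \ge\ \big\langle K+2\ell\varphi(K)-\ell^2I,\ A\big\rangle .
\end{equation}

Take $s_0=1-1/c$ and $\ell=\varphi(s_0)=(c-1)/\sqrt c$. The power series of $\varphi$ has
nonnegative coefficients, so $s\mapsto s+2\ell\varphi(s)-\ell^2$ is convex on $[0,1)$. At $s_0$
this function has value $c-1$. Its derivative there is $c^2$, because
$\varphi'(s_0)=(c+1)\sqrt c/2$. Hence it lies above its tangent line $c^2s-(c-1)^2$, and
\[
 K+2\ell\varphi(K)-\ell^2I\ \succeq\ c^2K-(c-1)^2I .
\]
Pairing with $A$ and using \eqref{eq:linear} finishes the proof.
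\end{proof}

\subsection{A commuting projection}\label{sec:local}

\begin{lem}\label{lem:local}
If $W$ is $\eps$-rounded and $\Delta\succeq0$, then there is an orthogonal projection $Q$ that
commutes with $W$ and satisfies
\[
 Q\Delta Q\preceq\eps\,QWQ
 \qquad\text{and}\qquad
 \tr\big(W(I-Q)\big)\le(1+\eps)\,\eps^{-2}\tr\Delta .
\]
\end{lem}

\begin{proof}
Write $W=\sum_{j=1}^rw_j\Pi_j$, with eigenvalues $w_1>\dots>w_r$ and spectral projections $\Pi_j$.
Let $D=W^{-1/2}\Delta W^{-1/2}$ and $t_j=\tr(\Pi_jD)$. Then $\tr\Delta=\sum_jw_jt_j$. We construct
subspaces $\cF_j\subseteq\ran\Pi_j$, one after another, such that
\begin{enumerate}[(1)]
\item the compression of $\eps I-D$ to $\cF_1\oplus\dots\oplus\cF_j$ is positive definite; and
\item the codimension of $\cF_j$ in $\ran\Pi_j$ is at most $(t_1+\dots+t_j)/\eps$.
\end{enumerate}

Suppose $\cF=\cF_1\oplus\dots\oplus\cF_{j-1}$ has been constructed, with $\cF=\{0\}$ for $j=1$.
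The compression of $D$ to $\cF\oplus\ran\Pi_j$ is positive semidefinite and has trace at most
$t_1+\dots+t_j$. So the compression of $\eps I-D$ to this space,
\[
 \begin{pmatrix}T_{11}&T_{12}\\T_{12}^*&T_{22}\end{pmatrix},
\]
has at most $(t_1+\dots+t_j)/\eps$ nonpositive eigenvalues. Since $T_{11}\succ0$, this matrix is
congruent to $T_{11}\oplus\Sigma$, where $\Sigma=T_{22}-T_{12}^*T_{11}^{-1}T_{12}$. Thus $\Sigma$
has the same number of nonpositive eigenvalues. Let $\cF_j$ be the span of the eigenvectors of
$\Sigma$ with positive eigenvalues. Then (2) holds. For $u\in\cF$ and $v\in\cF_j$, the quadratic
form of $\eps I-D$ at $u+v$ equals
\[
 \big\|T_{11}^{1/2}(u+T_{11}^{-1}T_{12}v)\big\|^2+v^*\Sigma v ,
\]
which gives (1).

Let $Q$ be the projection onto $\cF_1\oplus\dots\oplus\cF_r$. It commutes with $W$, and
$QDQ\preceq\eps Q$ by (1). Conjugating by $W^{1/2}$ gives the first assertion. Because $W$ is
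$\eps$-rounded, $\sum_{j\ge i}w_j\le w_i(1+\eps)/\eps$. So, by (2),
\[
 \tr\big(W(I-Q)\big)\le\frac1\eps\sum_jw_j\sum_{i\le j}t_i
 =\frac1\eps\sum_it_i\sum_{j\ge i}w_j\le\frac{1+\eps}{\eps^2}\sum_iw_it_i .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:one}}

Let $Q$ be as in Lemma \ref{lem:local}, put $Q^\perp=I-Q$, and write $T_Q$ for the compression of
a matrix $T$ to $\ran Q$. If $T\succ0$, then $T^{-1}\succeq(T_Q)^{-1}\oplus0$, as one sees by
restricting the maximum in $u^*T^{-1}u=\max_v\,(2\operatorname{Re}u^*v-v^*Tv)$ to $v\in\ran Q$.
With $\widetilde W=(1+\eps)W_Q$ we have
\[
 0\prec(W+\Delta-B_b)_Q\preceq\widetilde W-(B_b)_Q .
\]
Since $Z$ commutes with $Q$, it follows that
\[
 Z(W+\Delta-B_b)^{-1}Z\ \succeq\
 \frac1{1+\eps}\Big(\widetilde W^{1/2}\big(\widetilde W-(B_b)_Q\big)^{-1}\widetilde W^{1/2}\oplus0\Big).
\]
Pair this with $B_b$ and apply Lemma \ref{lem:exact} on $\ran Q$ to $\widetilde W$, $(B_b)_Q$ and
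$(A_b)_Q$. Summing over $b$ and using $\sum_b\tr(A_bQWQ)\le\tr W$ gives
\begin{equation}\label{eq:compressed}
 \sum_b\tr\big(B_bZ(W+\Delta-B_b)^{-1}Z\big)
 \ge\frac{c^2}{1+\eps}\sum_b\tr(A_bQB_bQ)-(c-1)_+^2\tr W .
\end{equation}
This holds trivially if $Q=0$.

It remains to remove $Q$. Apply the inequality
$\|u-v\|^2\ge(1-\eps)\|u\|^2-\eps^{-1}\|v\|^2$ with $u=B_b^{1/2}\xi$ and
$v=B_b^{1/2}Q^\perp\xi$, for an arbitrary vector $\xi$. This gives
\[
 QB_bQ\succeq(1-\eps)B_b-\eps^{-1}Q^\perp B_bQ^\perp .
\]
As $B_b\preceq W+\Delta$ and $\sum_bA_b=I$, Lemma \ref{lem:local} yields
\[
 \sum_b\tr(A_bQ^\perp B_bQ^\perp)\le\tr(Q^\perp W)+\tr\Delta\le2(1+\eps)\eps^{-2}\tr\Delta .
\]
Consequently
\[
 \frac1{1+\eps}\sum_b\tr(A_bQB_bQ)\ \ge\ \frac{1-\eps}{1+\eps}\sum_b\tr(A_bB_b)-2\eps^{-3}\tr\Delta .
\]
Substitute this in \eqref{eq:compressed} and use $(1+\eps)^{-1}\ge1-\eps$. \qed

\section{The Universal Lower Bound}\label{sec:inner}

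We now combine Propositions \ref{prop:cavity} and \ref{prop:one}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replacing $\rho$ by $\rho+tI$ and letting $t\downarrow0$, we may assume that $\rho\succ0$. Put
\[
 v_x=\sum_b\tr(A_{b|x}B_{b|x}),\qquad\alpha_x=\big(\sqrt{\eta_x}-n_x^{-1/2}\big)_+,\qquad
 X=\{x:\eta_x\le\eps^5\}.
\]
By hypothesis $\sum_x\alpha_x^2\le1$. Let $W$ and $\Delta_x$ be given by Proposition
\ref{prop:cavity}. For each $x\in X$, apply Proposition \ref{prop:one} with $\Delta=\Delta_x$ and
$c=\sqrt{n_x\eta_x}$. Then $c^2/n_x=\eta_x$ and $(c-1)_+^2/n_x=\alpha_x^2$, so Proposition
\ref{prop:cavity}(iii) gives
\begin{equation}\label{eq:assembled}
 (1+\eps)^2\tr\rho\ \ge\ \Big(1-\sum_{x\in X}\alpha_x^2\Big)\tr W
 +(1-\eps)^2\sum_{x\in X}\eta_xv_x-2\eps^{-3}\sum_{x\in X}\eta_x\tr\Delta_x .
\end{equation}
By the definition of $X$ and Proposition \ref{prop:cavity}(ii),
\[
 2\eps^{-3}\sum_{x\in X}\eta_x\tr\Delta_x\le2\eps(1+\eps)\tr\rho .
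\]
If $x\notin X$, then $n_x^{-1/2}\le\eps\sqrt{\eta_x}$, and so $\alpha_x^2\ge(1-\eps)^2\eta_x$.
For such $x$, Proposition \ref{prop:cavity}(i) also gives $v_x\le\tr W$. Hence
\[
 \Big(1-\sum_{x\in X}\alpha_x^2\Big)\tr W\ \ge\ \sum_{x\notin X}\alpha_x^2\tr W
 \ \ge\ (1-\eps)^2\sum_{x\notin X}\eta_xv_x .
\]
With these two estimates, \eqref{eq:assembled} becomes
\[
 (1-\eps)^2\sum_{x=1}^k\eta_xv_x\ \le\ (1+\eps)(1+3\eps)\tr\rho .
\]
The theorem follows, since
\[
 \frac{(1-\eps)^2}{(1+\eps)(1+3\eps)}\ge(1-\eps)^3(1-3\eps)\ge1-6\eps .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the first inclusion in Theorem \ref{thm:region}]
Let $\eps=n^{-1/7}$. If $\eps\ge\frac16$, the inclusion says only that $0\in\Gamma(\bn)$. Otherwise
let $\eta\in\cB(\bn)$. If $\eta_x>\eps^5$, then $n_x\eta_x>n\eps^5=\eps^{-2}$. Thus Theorem
\ref{thm:main} applies, and Lemma \ref{lem:dual} gives $(1-6\eps)\eta\in\Gamma(\bn)$.
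\end{proof}

\section{The Ball Is the Optimal Bound}\label{sec:outer}

This section proves the second inclusion in Theorem \ref{thm:region}. Let $d$ run through the
multiples of $n_1\cdots n_k$. For each $x$, let $(D_{b|x})_b$ be a measurement on $\C^d$ that
consists of diagonal projections of rank $d/n_x$, obtained by tensoring a fixed one with an
identity matrix. Put $P_{b|x}=U_xD_{b|x}U_x^*$, where $U_1,\dots,U_k$ are independent Haar
distributed unitaries.

Let $p_{b|x}$ be the minimal projections of the $x$-th factor in the reduced free product of the
algebras $\C^{n_x}$, each with its uniform trace. We use the strong asymptotic freeness theorem of
Collins and Male \cite{CM14} in the following form: for each noncommutative polynomial $f$, almost
surely $\|f(P)\|\to\|f(p)\|$ as $d\to\infty$. The estimate for $p$ below is the usual argument
behind Voiculescu's inequality for sums of free variables \cite{Voi98}.

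\begin{prop}\label{prop:free}
If $w_1,\dots,w_k\ge0$, then almost surely
\[
 \lim_{d\to\infty}\ \max_{a\in\Omega}\Big\|\sum_xw_xP_{a_x|x}\Big\|
 \ \le\ \max_{\zeta\in\cB(\bn)}\sum_xw_x\zeta_x .
\]
\end{prop}

\begin{proof}
Since $\Omega$ is finite, it suffices to bound $\|\sum_xw_xp_{a_x|x}\|$ for a fixed $a$. Write
$p_x=p_{a_x|x}$. On the free product Hilbert space, let $e_x$ be the projection onto the closed
span of the reduced words whose first letter lies in the $x$-th factor. These projections are
mutually orthogonal. If $e_x\xi=0$, then $(p_x-n_x^{-1})\xi\in\ran e_x$ is orthogonal to $\xi$,
and so $\|p_x\xi\|^2=\|\xi\|^2/n_x$. For an arbitrary unit vector $\xi$, the triangle inequality
now gives
\[
 \|p_x\xi\|\le\|e_x\xi\|+n_x^{-1/2}.
\]
As $\sum_x\|e_x\xi\|^2\le1$, the point $\zeta$ with $\zeta_x=\|p_x\xi\|^2$ lies in $\cB(\bn)$.
The quadratic form of $\sum_xw_xp_x$ at $\xi$ equals $\sum_xw_x\zeta_x$, and the bound follows.
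\end{proof}

\begin{proof}[Proof of the second inclusion in Theorem \ref{thm:region}]
For $\beta>0$, the function $t\mapsto(\sqrt t-\beta)_+^2$ has the nonnegative and nondecreasing
derivative $(1-\beta/\sqrt t)_+$. Hence $\cB(\bn)$ is compact and convex, and it is stable under
decreasing coordinates within $[0,1]^k$. Given $\eta\in[0,1]^k\setminus\cB(\bn)$, there are
therefore $w_x\ge0$ such that $\sum_xw_x\eta_x>\max_{\zeta\in\cB(\bn)}\sum_xw_x\zeta_x$. By
Proposition \ref{prop:free}, almost surely, for all large $d$,
\[
 \kappa:=\max_{a\in\Omega}\Big\|\sum_xw_xP_{a_x|x}\Big\|<\sum_xw_x\eta_x .
\]
Then $B_{b|x}=w_xP_{b|x}$ and $\rho=\kappa I$ form a witness, and
\[
 \sum_{x,b}\eta_x\tr(P_{b|x}B_{b|x})=d\sum_xw_x\eta_x>\tr\rho .
\]
By Lemma \ref{lem:dual}, the family $P$ is not $\eta$-compatible.
\end{proof}

The proof shows that the one random family $P$ excludes any given point outside $\cB(\bn)$ once
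$d$ is large. In this sense random projective measurements are asymptotically the most
incompatible.

\section{Equal Numbers of Outcomes}\label{sec:conseq}

In this section $\bn=(n,\dots,n)$ and $\omega=\omega_{k,n}$. Thus $\chi_k(n)$ is the largest $t$
with $(t,\dots,t)\in\Gamma(\bn)$. For $t\in[0,1]$, the point $(t,\dots,t)$ lies in $\cB(\bn)$
exactly when $t\le\omega$.

\begin{proof}[Proof of Theorem \ref{thm:chi}]
(a) The upper bound follows from Theorem \ref{thm:region}. For the lower bound we may assume
$8m^{-1/5}<1$. Let $\eps=(4/m)^{1/5}$. Then $6\eps\le8m^{-1/5}<1$ and $\omega\le4/m=\eps^5$. Apply
Theorem \ref{thm:main} with $\eta=(\omega,\dots,\omega)$, and then Lemma \ref{lem:dual}.

(b) If $m\ge M^{5/7}$, this follows from (a). Otherwise $\sqrt{m/M}<M^{-1/7}$. The measurements
$G_a=n^{-k}I$ and $G_a=k^{-1}n^{1-k}\sum_xA_{a_x|x}$ show that $\chi_k(n)\ge1/n$ and
$\chi_k(n)\ge1/k$. Hence
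\[
 \chi_k(n)\ge\frac1m=\frac{\omega}{(1+\sqrt{m/M})^2}\ge(1-2M^{-1/7})\,\omega .
\]

(c) By \cite[Theorem 5.1]{MSS15}, if positive semidefinite matrices have sum $I$ and traces at
most $\delta$, then the zeros of their mixed characteristic polynomial are at most
$(1+\sqrt\delta)^2$. For $k$ copies of $I_n/k$ this polynomial is $(1-\frac1k\frac d{dt})^kt^n$,
whose largest zero is $n\lambda_{k,n}/k$. Taking $\delta=n/k$ gives $\lambda_{k,n}/k\le\omega$, so
(c) follows from (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:appl}]
By Lemma \ref{lem:dual} and \eqref{eq:sdp}, a number $t\in[0,1]$ satisfies $t\le\chi_k(n)$ if and
only if $t\,p_{\rm pre}(B)\le p_{\rm post}(B)$ for all $B$. Since $p_{\rm post}\le p_{\rm pre}$,
the infimum in the corollary equals $\chi_k(n)$, and Theorem \ref{thm:chi} applies.

For steering, let $G$ satisfy \eqref{eq:compatible} with all $\eta_x=\chi_k(n)$. Then
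\[
 \chi_k(n)\sum_{x,b}A_{b|x}\otimes F_{b|x}\ \preceq\ \sum_{a\in\Omega}G_a\otimes\sum_xF_{a_x|x}
 \ \preceq\ \max_{a\in\Omega}\Big\|\sum_xF_{a_x|x}\Big\|\,I ,
\]
so $V_k(n)\le1/\chi_k(n)$. Conversely, take $F=P$ as in Section \ref{sec:outer}, and let $A$ be
its entrywise complex conjugate. Testing on the maximally entangled vector shows that
$\|\sum_{x,b}A_{b|x}\otimes F_{b|x}\|\ge k$. The set $\cB(\bn)$ is convex and invariant under
permutations of the coordinates, so $\sum_x\zeta_x\le k\omega$ on it. Proposition \ref{prop:free}
with all $w_x=1$ therefore gives $V_k(n)\ge1/\omega=kn/(\sqrt k+\sqrt n)^2$. Theorem
\ref{thm:chi}(b) completes the proof.
\end{proof}

\end{document}
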